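# Level Curvatures in the Localized Regime: all moments and the limits of the log-normal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the level curvature $K$ of a one-dimensional Anderson ring of $L$ sites at arbitrary disorder strength, and find the large-$L$ behaviour of $\langle K^s\rangle$ for every real $s$. For $s<1$ this moment is asymptotic to a constant times $e^{L\Lambda(-s)}$, where $\Lambda$ is the generalized Lyapunov exponent. At $s=1$ the exponential rate freezes. For $1<s<2$ an additional factor $\exp[-\mathrm{const}\,(s-1)^{2/3}L^{1/3}]$ appears, whose constant we determine. For $s\ge2$ the moment is infinite. We also obtain sharp asymptotics of the distribution on both sides of the typical curvature, and show that it turns into a power law at $\ln K\sim-L^{1/3}$.

---

The response of energy levels to a twist of the boundary conditions has served as a test for localization since the work of Edwards and Thouless [1]. Its usual measure is the level curvature, the second derivative of a level with respect to the twist. For ergodic eigenfunctions the curvature follows the universal law proposed in [2] and derived in [3,4]. With time-reversal symmetry this law has a $K^{-3}$ tail, so that its second moment diverges [5].

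Less is known for localized eigenfunctions. Titov, Braun and Fyodorov [6] evaluated the negative moments for a ring with a weak white-noise potential, using an approximation to a path integral. They inferred a log-normal law for curvatures below the typical value. They left two numerical observations unexplained: the distribution of $\ln K$ is asymmetric, and the positive moments decay with $L$ at a rate that grows with their order.

Deviations from log-normality at large $K$ were also seen in [7], although localization has been expected to replace the power tail by a log-normal one [8]. The related statistics of the single-level current were studied at weak disorder in [9–11]. On the rigorous side, Haeming [12] proved that for bounded independent potentials the Floquet bands almost surely have widths $e^{-\gamma L+o(L)}$, where $\gamma$ is the Lyapunov exponent. This fixes the typical scale, but not the distribution or its moments.

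In the present paper we determine both, without assuming weak disorder. The outcome is stated in Results 1–3, each placed after its proof. We consider the tight-binding ring

$$\psi_{j+1}+\psi_{j-1}+V_j\psi_j=E\psi_j,\qquad \psi_{j+L}=e^{i\phi}\psi_j. \tag{1}$$

The $V_j$ are independent, with a common bounded density $\rho$ of compact support. The energy is fixed and satisfies $\operatorname{dist}(E,\operatorname{supp}\rho)<2$. For the box distribution simulated in [6], this covers every disorder strength and the whole interior of the spectrum. With $K_n=|E_n''(\phi=0)|$ we put

$$\mathcal P(K)=\frac1{L\nu_L}\Big\langle\sum_n\delta(E-E_n)\,\delta(K-K_n)\Big\rangle,\qquad M_s=\int_0^\infty K^s\mathcal P(K)\,dK, \tag{2}$$

where $\nu_L$ is the mean density of states per site. The dimensionless curvature is $L\nu_LK$. Below, $L$ is large. The positive constants $c,C$ depend only on $\rho$, $E$ and a compact range of the exponents involved.

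We first express the curvature through the eigenfunction. Write

$$\Psi_j=\binom{\psi_{j+1}}{\psi_j}=e^{u_j}\binom{\cos\theta_j}{\sin\theta_j}=T_j\Psi_{j-1},\qquad T_j=\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}.$$

The increments of $u_j$ are bounded. The levels solve $f(E):=\operatorname{tr}(T_L\cdots T_1)=2\cos\phi$, so $K=2/|f'(E)|$.

Let $\Phi(\Psi)\in SL(2,\mathbb R)$ have first column $\Psi$ and second column orthogonal to $\Psi$. Every $g\in SL(2,\mathbb R)$ with $g\Psi=\Psi'$ can be written as

$$g=\Phi(\Psi')\,U(\beta)\,\Phi(\Psi)^{-1},\qquad U(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad |\beta|\le\frac{\|g\|^2}{\|\Psi\|^2}. \tag{3}$$

At fixed $\Psi$ the Haar measure is $d^2\Psi'\,d\beta$. For the step $j\to j+1$ we have $\beta=b_je^{-2u_j}$, where $b_j$ is a bounded function of $\theta_j$ and $V_{j+1}$.

Along a periodic solution the $\beta$'s add up to some number $B$. The monodromy matrix based at site $j$ is then $\Phi(\Psi_j)U(B)\Phi(\Psi_j)^{-1}$, and its upper right entry is $B\psi_{j+1}^2$. Differentiating $f$ factor by factor gives minus the sum of these entries. Hence

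$$K=2e^{-Y},\qquad e^Y=N|B|,\qquad N=\sum_{j=1}^L\psi_j^2=\tfrac12\sum_{j=0}^{L-1}e^{2u_j},\qquad B=\sum_{j=0}^{L-1}b_je^{-2u_j}. \tag{4}$$

Next we average over the eigenfunction instead of the potential. This is the device of Kunz and Souillard [13], used for the periodic ground state by Cambronero and McKean [14].

Almost surely no periodic eigenfunction has a zero, and hence all levels are simple. Indeed, a zero $\psi_j=0$ trades the parameter $\psi_j$ for $V_j$ and imposes the constraint $\psi_{j+1}=-\psi_{j-1}$. Such potentials therefore form a set of dimension at most $L-1$.

Normalize $\psi_L=1$ and put $V_j=E-(\psi_{j+1}+\psi_{j-1})/\psi_j$. Then $\partial V_j/\partial E=1$ and $\partial V_j/\partial\psi_k=(E-\hat H)_{jk}/\psi_j$, where $\hat H$ is the Hamiltonian at $\phi=0$. Since $\det(E-\hat H)=f-2$, the adjugate of $E-\hat H$ is $f'\psi\psi^T/N$. Expanding along the column of $E$ gives the Jacobian $|f'|/\prod_j|\psi_j|$. The area formula now yields

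$$L\nu_L\int F(K)\mathcal P(K)\,dK=\mathbb M\big[e^YF(2e^{-Y})\big],\qquad d\mathbb M=\prod_{j=1}^L\frac{\rho(V_j)}{|\psi_j|}\;d\psi_1\cdots d\psi_{L-1}. \tag{5}$$

This formula also fixes the meaning of (2) at each individual energy.

The factor $\rho(V_j)\,d\psi_{j+1}/|\psi_j|$ is the transition law of the Markov chain $\Psi_j$. Thus $\mathbb M$ is the measure of closed trajectories of this chain, modulo an overall scale. It is invariant under cyclic shifts, as one sees in the variables $\ln|\psi_j|$.

To use it we need two properties of the Haar density $p_n$ of $T_n\cdots T_1$.

*For $n\ge9$, $p_n$ is continuous and compactly supported.* With $\epsilon_j=E-V_j$, three entries of $T_3T_2T_1$ are $1-\epsilon_2\epsilon_3$, $\epsilon_1\epsilon_2-1$ and $-\epsilon_2$. In these variables the Haar measure is $|\epsilon_2|\,d\epsilon_1d\epsilon_2d\epsilon_3$. So $p_3=\rho(V_1)\rho(V_2)\rho(V_3)/|\epsilon_2|$, which belongs to $L^{3/2}$. Young's inequality gives $p_6\in L^3$, and then $p_9=p_6*p_3$ is continuous.

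*On any given compact set, $p_n>0$ for all large $n$.* The assumption on $E$ puts an elliptic matrix in the support of $p_9$. So the open set $\{p_9>0\}$ contains elliptic matrices, and among them one of finite order. Hence some $p_{n_0}$ is positive on a symmetric neighbourhood of the identity. The powers of this neighbourhood exhaust the connected group. Multiplying by fewer than $n_0$ further steps covers all large $n$.

We may fix the scale by $u_0=0$ instead of $\psi_L=1$. By homogeneity this replaces $d\psi_1$ by $\frac12d\theta_0$. Let $9\le m\le L-2$, and let $F$ depend only on $B$ and the first $L-m$ steps. Then (3) gives

$$\mathbb M[F]=\frac12\int_0^{2\pi}d\theta_0\Big\langle\int d\beta\;p_m\big(\Phi(\Psi_0)U(\beta)\Phi(\Psi_{L-m})^{-1}\big)\,F\Big\rangle,\qquad B=\sum_{j<L-m}b_je^{-2u_j}+\beta. \tag{6}$$

Let $w_n(\theta_0;\theta,u)$ be the density of $(\theta_n,u_n-u_0)$. It is continuous for $n\ge9$. When $F$ does not involve $B$, the $\beta$-integral in (6) produces $w_m(\theta_{L-m};\theta_0,-u_{L-m})$. We fix $m_0$ such that $w_{m_0}>0$ for $|u|\le5$.

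We now recall, with the short arguments needed here, the spectral method of Nagaev and Guivarc'h [15]. The operator $h\mapsto\langle e^{z(u_1-u_0)}h(\theta_1)\rangle$ on continuous functions of the angle is entire in $z$. For real $z$ its high powers have strictly positive continuous kernels. By the Perron–Frobenius theorem it has a simple, isolated, dominant eigenvalue $e^{\Lambda(z)}$, with an eigenfunction $h_z>0$. The analytic function

$$\Lambda(z)=\lim_{n\to\infty}n^{-1}\ln\big\langle e^{z(u_n-u_0)}\big\rangle$$

is the generalized Lyapunov exponent, and $\gamma=\Lambda'(0)$.

Let $\mathbb Q_z$ be the Markov law obtained by reweighting $n$ steps with $e^{z(u_n-u_0)-n\Lambda(z)}h_z(\theta_n)/h_z(\theta_0)$. Denote its $n$-step density by $w_{z,n}$ and its stationary angular density by $\pi_z>0$. Let $\varphi_t$ be the centred Gaussian density of variance $t$. Then $\Lambda''>0$, and

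$$w_{z,n}(\theta_0;\theta,u)=\pi_z(\theta)\,\varphi_{n\Lambda''(z)}\big(u-n\Lambda'(z)\big)+o(n^{-1/2}), \tag{7}$$

uniformly in $\theta_0,\theta,u$ and locally uniformly in $z$.

To see this, take the Fourier transform in $u$, with dual variable $k$. The $m_0$-step law dominates a multiple of the uniform law on $|u|\le1$. So the transformed $n$-step operator has norm at most $Ce^{-cn\min(k^2,1)}$, which also forces $\Lambda''>0$. For $k=O(n^{-1/2})$, perturbation of the dominant eigenvalue gives the Gaussian. For $|k|\ge1$ we split off nine steps at each end. Their transforms are square integrable by Plancherel's theorem, so this region contributes an exponentially small amount. Fourier inversion gives (7).

The path density in (5) is invariant under reversal, and $d^2\Psi=e^{2u}du\,d\theta$. Therefore $w_n(\theta;\theta',u)=e^{2u}w_n(\frac\pi2-\theta';\frac\pi2-\theta,-u)$. This implies the known symmetry $\Lambda(z)=\Lambda(-2-z)$ [16]. Thus $\Lambda$ has its minimum at $z=-1$, and we define

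$$\lambda=e^{\Lambda(-1)}<1,\qquad \sigma_*^2=\Lambda''(-1),\qquad \ell=(4\pi^2\sigma_*^2L)^{1/3}. \tag{8}$$

Under $\mathbb Q_{-1}$ the angle is uniformly ergodic, and $u_n$ differs by a bounded amount from a martingale with bounded increments. Its diffusive rescaling therefore converges to Brownian motion with variance $\sigma_*^2$ per unit time, uniformly in $\theta_0$.

One estimate will be used repeatedly. Cut $[0,L]$ into at most three arcs of lengths $n_i$, and let $\Delta_i$ be the increments of $u$ along them. For $0<\eta\le\infty$,

$$\mathbb M\big[e^{\sum z_i\Delta_i};\,|B|e^{2u_0}\le\eta\big]\le \frac{C\min(\eta,1)}{\sqrt L}\exp\Big(\sum n_i\Lambda(z_i)-\frac{|\sum n_i\Lambda'(z_i)|}{\sqrt L}\Big). \tag{9}$$

Indeed, since $\sum\Delta_i=0$, we may add $\tau=\pm L^{-1/2}$ to every $z_i$. We choose the sign opposite to that of $\sum n_i\Lambda'(z_i)$ and apply (6) with $m=9$. The $\beta$-integral is at most $C\min(\eta,1)$ and vanishes unless $|u_{L-9}|\le C$. Passing to $\mathbb Q_{z_i+\tau}$ on each arc produces the exponential in (9), by Taylor's formula. One arc has length at least $L/3$, so by (7) the event $|u_{L-9}|\le C$ has probability at most $CL^{-1/2}$. This proves (9).

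Suppose that one cut is at a site $n\in[L/4,3L/4]$. Then there is a long arc on each side of it. By the same argument, confining $u_n-u_0$ to a unit interval improves (9) by another factor $CL^{-1/2}$.

We can now treat the moments with $s<1$. Put $q=1-s$, $v=\Lambda'(-s)>0$ and $\sigma_s^2=\Lambda''(-s)$. In the dominant trajectories $u$ rises along half of the ring and falls along the other half. To locate the top and the bottom we use an averaging identity of the kind employed by Dieker and Yakir [17].

For a marked site $0\le n<L$, set

$$Z=u_n-u_0,\qquad x_j=e^{2(u_j-u_n)},\qquad y_j=e^{2(u_0-u_j)},\qquad \tilde N=\tfrac12\sum x_j,\qquad \tilde B=\sum b_jy_j,$$

$$W=\frac{|\tilde N\tilde B|^q}{\sum x_j^q\,\sum y_j^q},\qquad \mu[F]=e^{-L\Lambda(-s)}\sum_{n=0}^{L-1}\mathbb M\big[e^{2qZ}F\big].$$

Then $Y=2Z+\ln|\tilde N\tilde B|$. Insert $1=\sum_{k,l}e^{2q(u_k-u_l)}\big/\big(\sum_je^{2qu_j}\sum_je^{-2qu_j}\big)$ and shift $l$ to the origin. For any bounded function $\chi$ this gives

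$$\mathbb M\big[e^{qY}\chi(Y)\big]=Le^{L\Lambda(-s)}\,\mu\big[W\chi(Y)\big]. \tag{10}$$

The weight $e^{2qZ}$ amounts to the tilt $-1+q$ on $[0,n]$ and $-1-q$ on $[n,L]$. Both tilts have $\Lambda=\Lambda(-s)$ and variance $\sigma_s^2$, and their drifts are $\pm v$.

Let $d_j=|j-n|$. Let $d_j'=j$ for $j\le n$, and $d_j'=L-j$ otherwise. An extra factor $x_j^{q/2}$ or $y_j^{q/2}$ resets the tilt to $-1$ on an arc of length $d=d_j$ or $d=d_j'$, respectively. By (9), the corresponding term of $\mu$ is at most

$$CL^{-1/2}\exp\big(-\kappa d-v|2n-L\pm d|/\sqrt L\big),\qquad \kappa=\Lambda(-s)-\ln\lambda>0.$$

Its sum over $n$ at fixed $d$ is at most $Ce^{-\kappa d}$.

Let $D$ be the largest among those $d_j$ with $x_j^q>e^{-\kappa d_j}$ and those $d_j'$ with $y_j^q>e^{-\kappa d_j'}$. Put $D=0$ if there are none. Markov's inequality and (9) give, for $a\ge0$,

$$\mu(D\ge a)\le Ce^{-ca},\qquad \mu\big(|2n-L|\ge a\sqrt L\big)\le Ce^{-ca},\qquad \mu(|\tilde B|\le\eta)\le C\eta. \tag{11}$$

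The first two bounds gain a factor $L^{-1/2}$ if $Z$ is also confined to a unit interval. For $n\in[L/4,3L/4]$ this is the improvement of (9) noted above. The remaining terms carry a factor $e^{-c\sqrt L}$.

These bounds show that only neighbourhoods of $0$ and $n$ matter. Let $W_a$, $Y_a$ and $\tilde B_a$ be obtained by keeping only the $x_j$ with $d_j\le a$ and the $y_j$ with $d_j'\le a$. On the set

$$\{D\le a_0,\ |\tilde B|\ge\eta\}, \tag{12}$$

$W$ is bounded above and away from zero. On this set $W_a-W$ and $Y_a-Y$ tend to zero uniformly as $a\to\infty$.

To control the complement, consider the piece on which $D=d$ and $\lfloor\max(0,-\ln|\tilde B|)\rfloor=k$. Since $x_n=1$,

$$\sum_j x_j\big/\max_j x_j\le\sum_j\min(x_j,1)\le C(1+d),$$

and likewise for $y$. Hence $W\le C(1+d)^{2q}e^{-qk}$ on this piece, and $|Y-2Z|\le C(1+d+k)$.

Let $\chi$ be continuous with compact support. By (11), the piece contributes at most

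$$C_\chi(1+d)^{2q}(1+d+k)\,e^{-qk-cd}$$

to either $\mu[W]$ or $\sqrt L\,\mu[W\chi(Y-vL)]$. This is summable over $d$ and $k$. The same bound holds for the truncated quantities, with $\tilde B_a$ in place of $\tilde B$. So in both averages the truncation error tends to zero as $a\to\infty$, uniformly in $L$.

At fixed $a$, the trajectory consists of two windows $\omega$, around $0$ and $n$, joined by two long arcs. By (11) we may restrict to $|2n-L|\le\xi\sqrt L$ and let $\xi\to\infty$ afterwards. Let $u$ be the increment along the first long arc. By the Markov property and (7), the $n$-th term of $\mu$ is

$$\Pi_a(d\omega)\,\Big[\varphi_{\sigma_s^2L/2}(u-vn)+o(L^{-1/2})\Big]\Big[\varphi_{\sigma_s^2L/2}\big(u-v(L-n)\big)+o(L^{-1/2})\Big]\,du .$$

Here $\Pi_a$ collects the law of the windows and the factors $h_z,\pi_z$ at their ends. It is a finite nonzero measure, independent of $n$ and $L$ and continuous in $s$. Each bracket has a bounded integral over $u$, because the angular transition densities are bounded.

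The integral over $u$ gives $\varphi_{\sigma_s^2L}(v(2n-L))+o(L^{-1/2})$, and the sum of this over $n$ tends to $1/2v$. If $\chi(Y_a-vL)$ is inserted, note that $Y_a-2u$ depends only on $\omega$. The integral over $u$ then gives $\frac12\varphi_{\sigma_s^2L/2}(v(n-L/2))^2\int\chi+o(1/L)$. Summing over $n$, with dominated convergence in $\omega$, we find

$$\mu[W_a]\to\frac{\Pi_a[W_a]}{2v},\qquad \sqrt{2\pi\sigma_s^2L}\;\mu\big[W_a\chi(Y_a-vL)\big]\to\frac{\Pi_a[W_a]}{2v}\int\chi .$$

Letting $a\to\infty$, we obtain the same limits for $W$ and $Y$, with the constant $c(s)=\lim_a\Pi_a[W_a]/2v$. All estimates are locally uniform in $s$, so $c(s)$ is continuous. It is positive, because $\mu[1]\to\Pi_a[1]/2v>0$ and, by (11), the set (12) can be made to carry almost all of this mass. Combining this with (5) and (10), and approximating indicators by continuous functions, we arrive at:

**Result 1.** *The density of states $\nu_L$ tends to $\nu=c(0)>0$. Let $s<1$ and $A(s)=2^sc(s)/c(0)$. Then*

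$$M_s=\big(A(s)+o(1)\big)\,e^{L\Lambda(-s)}. \tag{13}$$

*Moreover, let $x=\Lambda'(-s)$ and $I(x)=-sx-\Lambda(-s)$. For every bounded interval $J$,*

$$\mathrm{Prob}(\ln K+xL\in J)=\frac{A(s)+o(1)}{\sqrt{2\pi\Lambda''(-s)L}}\;e^{-LI(x)}\int_Je^{-st}\,dt. \tag{14}$$

*Both statements hold uniformly for $s$ in compact subsets of $(-\infty,1)$.*

Equation (14) covers curvatures below the typical value $e^{-\gamma L}$, and also all larger ones $e^{-xL}$ with $0<x<\gamma$. Near the centre,

$$I(\gamma+\delta)=\frac{\delta^2}{2\Lambda''(0)}-\frac{\Lambda'''(0)\,\delta^3}{6\Lambda''(0)^3}+O(\delta^4).$$

So the log-normal law is asymptotically exact for $|\ln K+\gamma L|=o(L^{2/3})$. Beyond that range it acquires a skew governed by $\Lambda'''(0)$.

The variance of $\ln K$ in this law, divided by the modulus of its mean, is $\Lambda''(0)/\gamma$. Away from the band centre and edges this ratio tends to $1$ at weak disorder [18], whereas the final formula of [6] gives $2$. Our proof does not cover the continuum model of [6], but the comparison suggests that their formula describes $K^2$ rather than $K$.

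At $s=1$ the drift $v$ vanishes. Equations (6) and (7) give directly

$$\mathbb M[1]=\frac12\int_0^{2\pi} w_L(\theta;\theta,0)\,d\theta\sim\frac{\lambda^L}{2\sqrt{2\pi\sigma_*^2L}}. \tag{15}$$

By (5), the normalized measure $\mathbb M/\mathbb M[1]$ gives the curvature the density $K\mathcal P(K)/M_1$.

Under this measure the first $n=\lfloor\alpha L\rfloor$ steps, $\alpha<1$, have density $\varphi_{\sigma_*^2(L-n)}(u_n)/\varphi_{\sigma_*^2L}(0)+o(1)$ with respect to the stationary chain $\mathbb Q_{-1}$. Hence $u/(\sigma_*\sqrt L)$ converges to a Brownian bridge on $[0,\alpha]$. By cyclic invariance, the oscillation over the remaining arc is negligible as $\alpha\to1$.

Put $R=\max u-\min u$ and $X=|B|e^{2\min u}$. From (4), and from (9) with the minimum shifted to the origin,

$$\tfrac12Xe^{2R}\le e^Y\le LXe^{2R},\qquad X\le CL,\qquad \mathbb M(X\le\eta)\le C\eta\sqrt L\,\lambda^L. \tag{16}$$

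Taking $\eta=L^{-2}$ shows that $Y=2R+O(\ln L)$ outside a set of vanishing relative measure. The range of the Brownian bridge has Kuiper's distribution [19], and we obtain:

**Result 2.** *The mean curvature is*

$$M_1\sim\frac{\lambda^L}{\nu\sqrt{2\pi\sigma_*^2}\;L^{3/2}}. \tag{17}$$

*For $\xi>0$, the fraction of $M_1$ contributed by $\ln K<-2\sigma_*\xi\sqrt L$ tends to $2\sum_{k\ge1}(4k^2\xi^2-1)e^{-2k^2\xi^2}$.*

For $s>1$ the weight $e^{(1-s)Y}$ penalizes the range $R$. This is the mechanism behind the $L^{1/3}$ law of Donsker and Varadhan [20]. In our case it competes with cancellations in the signed sum $B$, so we need joint estimates for $R$ and $B$. We use the block method of Mogul'skii [21].

Fix $\zeta>0$ and put $r=\zeta\ell/2$, so that $\pi^2\sigma_*^2L/2r^2=\ell/2\zeta^2$. For the upper bound, shift the minimum to the origin and apply (6) with $m=9$. This bounds $\mathbb M(R\le r,X\le\eta)$ by $C\eta L\lambda^L$ times the $\mathbb Q_{-1}$-probability that the range over $L-9$ steps is at most $r$.

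Divide these steps into blocks of length $\lfloor\tau r^2\rfloor$. Each block must have range at most $r$. As $L\to\infty$, its probability converges uniformly in the initial angle to the Brownian value, which is $\exp[-\pi^2\sigma_*^2\tau/2+o(\tau)]$ for large $\tau$ [22]. The Markov property, followed by $\tau\to\infty$, gives

$$\mathbb M(2R\le\zeta\ell,\ X\le\eta)\le\eta\,\lambda^L\exp\Big(-\frac{\ell}{2\zeta^2}+o(\ell)\Big), \tag{18}$$

uniformly in $\eta>0$.

For the lower bound, fix a small $\varepsilon>0$ and put $u_0=0$ and $k=\lceil\varepsilon r\rceil$. We prescribe the first $L-m$ steps in three stages, with probabilities taken under $\mathbb Q_{-1}$. The constant $m$ is chosen afterwards.

1. During $k$ blocks of $m_0$ steps, the value of $u$ after the $i$-th block lies within $1/2$ of $2i$. By the choice of $m_0$, this has probability at least $c^k$.

2. The middle part is divided into blocks of length $(\tau+o(1))r^2$. In each block $u/r$ stays in $(\varepsilon,1)$, exceeds $1-\varepsilon$ at some time, and ends in $(\frac32\varepsilon,\frac52\varepsilon)$. For Brownian motion the excursion can be made in the first unit of time. The Dirichlet eigenfunction expansion then bounds the probability of a block below by $c_\varepsilon\exp[-\pi^2\sigma_*^2\tau/2(1-\varepsilon)^2]$. With $\tau$ large, the whole stage has probability at least $\exp(-\ell/2\zeta^2-C_\zeta\varepsilon\ell)$.

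3. During the last $k$ blocks of $m_0$ steps, the block endpoints stay within $1/2$ of the straight line descending to $0$. Its slope per block is between $1$ and $3$, so this again has probability at least $c^k$.

Stages 1 and 3 contribute geometric series to $B$, and stage 2 contributes at most $CLe^{-2\varepsilon r}$. Thus $|\sum_{j<L-m}b_je^{-2u_j}|\le C_1$, with $C_1$ independent of $m$.

Now choose $m$ so large that the density $p_m$ in (6) is bounded below for $|\beta|\le C_1+1$ and $|u_{L-m}|\le1$. The last $m$ steps can then give $B$ any value in $[-1,1]$. For every Borel set $J\subset[-1,1]$ we conclude that

$$\mathbb M\big(e^{(1-2\varepsilon)\zeta\ell}\le N\le Le^{\zeta\ell},\ B\in J\big)\ge|J|\,\lambda^L\exp\Big(-\frac{\ell}{2\zeta^2}-C_\zeta\varepsilon\ell\Big). \tag{19}$$

By (5), the tail of the distribution is $\mathrm{Prob}(K>2e^{-t\ell})=\mathbb M[e^Y;Y<t\ell]/L\nu_L$. We estimate it for $t\le t_0$, with $t_0$ arbitrary but fixed.

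On a slice $\zeta-\delta\le2R/\ell\le\zeta$, the condition $Y<t\ell$ and (16) force $X\le\min(2e^{(t-\zeta+\delta)\ell},CL)$. By (18) the slice contributes at most

$$\lambda^L\exp\Big\{\ell\Big[t+\min(t-\zeta,0)-\frac1{2\zeta^2}+\delta+o(1)\Big]\Big\}.$$

By (16), the region $2R>\zeta_0\ell$ contributes at most $\lambda^Le^{(2t-\zeta_0+o(1))\ell}$. This is negligible for large $\zeta_0$, so finitely many slices suffice. The bracket is largest at $\zeta=\max(t,1)$.

Conversely, take this value of $\zeta$ in (19), with $J=\{b:\frac12\le|b|Le^{(\zeta-t)\ell}<1\}$. Then $|J|=e^{(t-\zeta)\ell}/L$, and on the event in (19) we have $e^{(t-2\varepsilon\zeta)\ell}/2L\le e^Y<e^{t\ell}$. As $\delta,\varepsilon\to0$ the two bounds agree.

They are uniform for $t\le1$, where the single value $\zeta=1$ is used. On $[1,t_0]$ uniformity follows because the tail is monotone in $t$ and the limit is continuous. This proves (20) below, the factor $2$ in $K=2e^{-Y}$ being absorbed in the error.

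Finally, $M_s=s\ell\int e^{-st\ell}\,\mathrm{Prob}(K>e^{-t\ell})\,dt$ for $s>0$. For $t>t_0$ we use $\mathrm{Prob}(K>e^{-t\ell})\le e^{t\ell}M_1$, which makes this region negligible when $s>1$ and $t_0$ is large. For $1<s<2$, by (20), the integrand peaks at $t=(s-1)^{-1/3}$. For $s\ge2$ the integral diverges at $t\to-\infty$. We have proved:

**Result 3.** *With $\lambda$ and $\ell$ as in (8), uniformly for $-\infty<t\le t_0$,*

$$\mathrm{Prob}\big(K>e^{-t\ell}\big)=\lambda^Le^{\ell\,\Theta(t)+o(\ell)},\qquad \Theta(t)=\begin{cases}2t-\dfrac32,&t\le1,\\[2mm] t-\dfrac1{2t^2},&t\ge1.\end{cases} \tag{20}$$

*For $1<s<2$,*

$$M_s=\lambda^L\exp\Big[-\Big(\frac32+o(1)\Big)\big(4\pi^2\sigma_*^2(s-1)^2L\big)^{1/3}\Big]. \tag{21}$$

*For all sufficiently large $L$, $M_s=\infty$ for every $s\ge2$.*

In conclusion, we have found the asymptotics of every real moment of the curvature in a one-channel ring, at any disorder strength. The log-normal law describes the centre of the distribution, and (14) extends it to a sharp formula on both sides.

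The two sides are necessarily asymmetric. Localization does not remove the power tail: by (20), the probability of exceeding $K$ is $K^{-2}\lambda^Le^{-3\ell/2+o(\ell)}$ for all $K\ge e^{-\ell}$. On the exponential scale, the logarithmic slope of this probability jumps from $-1$ to $-2$.

The behaviour of the positive moments follows from the same picture. For $1<s<2$ the effective decay rate $-L^{-1}\ln M_s$ increases with $s$, which is the trend reported in [6]. It approaches its common limit $|\ln\lambda|$ only as $L^{-2/3}$. The second and third moments plotted in [6] are infinite for long rings, so their simulated values reflect the finite sample.

The prefactors in (20) and (21), and the extension to rings with several channels, remain open.

---

[1] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[2] J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993).

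[3] F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994).

[4] Y. V. Fyodorov and H.-J. Sommers, Phys. Rev. E **51**, R2719 (1995).

[5] A. Kamenev and D. Braun, J. Phys. I France **4**, 1049 (1994).

[6] M. Titov, D. Braun and Y. V. Fyodorov, arXiv:cond-mat/9611235.

[7] D. Braun, E. Hofstetter, G. Montambaux and A. MacKinnon, arXiv:cond-mat/9611059.

[8] C. Basu, C. M. Canali, V. E. Kravtsov and I. V. Yurkevich, arXiv:cond-mat/9712147.

[9] O. N. Dorokhov, Sov. Phys. JETP **74**, 518 (1992); I. V. Kolokolov, arXiv:cond-mat/9402084.

[10] *Statistics of the one-electron current in a one-dimensional mesoscopic ring at arbitrary magnetic fields*, arXiv:cond-mat/9405066.

[11] M. Ancliff, arXiv:1602.00373.

[12] L. Haeming, arXiv:2208.01646.

[13] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[14] S. Cambronero and H. P. McKean, Commun. Pure Appl. Math. **52**, 1277 (1999).

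[15] See H. Hennion and L. Hervé, *Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness*, Lecture Notes in Math. 1766 (Springer, 2001).

[16] J. Vanneste, Phys. Rev. E **81**, 036701 (2010); A. Comtet, C. Texier and Y. Tourigny, arXiv:2110.01522.

[17] A. B. Dieker and B. Yakir, Bernoulli **20**, 1600 (2014).

[18] R. Schrader, H. Schulz-Baldes and A. Sedrakyan, Ann. Henri Poincaré **5**, 1159 (2004).

[19] N. H. Kuiper, Proc. Kon. Ned. Akad. Wetensch. A **63**, 38 (1960).

[20] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).

[21] A. A. Mogul'skii, Theory Probab. Appl. **19**, 726 (1974).

[22] W. Feller, Ann. Math. Statist. **22**, 427 (1951).
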